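\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\IPR}{\mathrm{IPR}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\erfc}{erfc}

\title{Universality of eigenvector delocalization near the real axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benigni, Coste and Dubach computed how the eigenvectors of a Gaussian elliptic matrix become more localized as the eigenvalue approaches the real axis, and predicted that their law is universal. We prove this in the bulk for real matrices with independent pairs of entries that obey a local law. This includes elliptic matrices and matrices with a general variance profile. The entries may be discrete, and no moment matching is assumed.

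The universal quantity is the phase rigidity of the eigenvector, whose law depends on the model only through the local eigenvalue density $\rho$. The inverse participation ratio is an explicit function of it, multiplied by a deterministic factor that is not universal. The same law holds for an \emph{arbitrary} real matrix of bounded norm after adding vanishingly small Gaussian noise. We also prove that real eigenvalues have mean density $\sqrt{N\rho/2}$.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvectors of a real non-symmetric random matrix are delocalized, but not all to the same degree. A real eigenvalue has a real eigenvector. Far from the real axis, eigenvectors resemble complex Gaussian vectors, which are flatter than real ones.

For the Gaussian elliptic ensemble, Benigni, Coste and Dubach \cite{BCD} described the passage between these two behaviours. It takes place in a band of height $N^{-1/2}$, the \emph{depletion regime}, where the inverse participation ratio (IPR) has a random limit with an explicit law. They predicted that this law extends to independent non-Gaussian entries and to other orthogonally invariant ensembles. Their proof uses the exact density of a $2\times2$ Schur block and the fact that the Schur vectors are Haar distributed. Neither is available for a matrix of random signs.

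\subsection*{Contribution}
We prove the depletion law without Gaussianity or invariance, and we identify what is universal in it. The IPR splits into two factors. One is deterministic and records how the eigenvector is spread over the coordinates. The other is random, is a function of the angle between the eigenvector and its complex conjugate, and always has the law found in \cite{BCD}. Theorem \ref{thm:main} proves this for matrices with independent pairs of entries. Theorem \ref{thm:A} proves it for any real matrix with small Gaussian noise, hence for noisy versions of invariant ensembles.

\subsection*{Related work}
The Schur decomposition of real Gaussian matrices goes back to \cite{EKS,Ed}. Tao and Vu \cite{TV} proved universality of local eigenvalue statistics under four matching moments. For i.i.d.\ entries, moment matching was removed in the bulk by Maltsev and Osman \cite{MO} in the complex case, and by Osman \cite{O1} and Dubova and Yang \cite{DY} in the real case. In particular, the eigenvalue densities in Theorem \ref{thm:main} are known for i.i.d.\ entries \cite{O1}. The square root relation between real and complex densities in general models was predicted by Tarnowski \cite{Ta}.

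For eigenvectors, Gaussian statistics were proved for complex i.i.d.\ matrices in \cite{DYYY}. Osman proved universality of the diagonal overlaps \cite{O2}, most recently for non-real eigenvalues of real i.i.d.\ matrices near the axis \cite{O3}. The Schur parameter that governs our law also appears in his computations. These works concern centred independent entries of equal variance.

We borrow the plan of \cite{MO,O1}: add a Gaussian component, apply a partial Schur decomposition, replace the integral over Schur vectors by a Gaussian integral, and remove the Gaussian component by Lindeberg's method. Two ingredients allow us to leave the i.i.d.\ setting. First, we evaluate the Schur integral for every deterministic matrix, with no information on its spectrum. Second, we compare eigenvectors through contour integrals around isolated eigenvalues. This needs a local law for a single resolvent only, and no bound on overlaps of singular vectors.

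\section{Results}

\subsection{The IPR and the phase rigidity}
Fix an integer $q\geq2$ and put $\IPR_q(r)=N^{q-1}|r|_{2q}^{2q}/|r|_2^{2q}$ for $r\in\C^N$. Eigenvalues are counted with multiplicity. For an eigenvalue $\lambda$, let $r_\lambda$ be a unit right eigenvector, real if $\lambda$ is real. The number $|r_\lambda^\top r_\lambda|^2$ is called the \emph{phase rigidity}. We use the equivalent variable
\[
S_\lambda=\big(1-|r_\lambda^\top r_\lambda|^2\big)^{-1/2}\in[1,\infty].
\]
Let $L_q$ be the Legendre polynomial and $g_q(S)=q!\,S^{-q}L_q(S)$. This is a polynomial in $S^{-2}$, with $g_q(1)=q!$ and $g_q(\infty)=(2q-1)!!$. By \cite[Section 6]{BCD}, if $\xi$ is a standard Gaussian vector in $\R^2$ and $u\in\C^2$ is a unit vector, then
\begin{equation}\label{eq:leg}
\Eb|\xi^\top u|^{2q}=g_q(S)\qquad\text{where } |u^\top u|^2=1-S^{-2}.
\end{equation}
For $y>0$, let $\mathsf S_y$ be a $\mathcal N(0,1/4y^2)$ variable conditioned to exceed $1$, and set
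\[
\ell_{q,y}=g_q(\mathsf S_y),\qquad
p(y)=\frac4\pi y^2\int_1^\infty e^{-2y^2(S^2-1)}\dd S=\sqrt{\frac2\pi}\,y\,e^{2y^2}\erfc(\sqrt2y).
\]
These are the limiting IPR and the limiting eigenvalue density of the real Ginibre ensemble at height $y/\sqrt N$.

\subsection{The ensembles}
Write $\av M=N^{-1}\Tr M$, and let $\sigma(M)$ be the least singular value of $M$. An event is \emph{overwhelming} if it fails with probability $O(N^{-k})$ for every $k$. We write $Z\prec Z'$ if $|Z|\leq N^\varepsilon Z'$ is overwhelming for every $\varepsilon>0$. For a real $N\times N$ matrix $X$, set
\[
G(z,\eta)=\begin{bmatrix}-\ii\eta&X-z\\(X-z)^*&-\ii\eta\end{bmatrix}^{-1},\qquad
\Lambda(z,\eta)=\log\det\big(\eta^2+(X-z)^*(X-z)\big).
\]
Let $\mathcal D\subset\C$ be bounded and open. We make three assumptions.

\begin{enumerate}
\item[(A1)] The pairs $(X_{ij},X_{ji})$, $i<j$, and the diagonal entries are independent, and $\|\Eb X\|\leq C$. After centring and multiplication by $\sqrt N$, each of them has covariance at least $C^{-1}I$ and $k$-th absolute moment at most $C_k$ for every $k$.
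\end{enumerate}
From now on a diagonal entry also counts as a pair. A \emph{companion} of $X$ is a matrix satisfying (A1), possibly with other constants $C_k$, with the same means and covariances as $X$.
\begin{enumerate}
\item[(A2)] There are deterministic functions $\Psi,v_1,\dots,v_{2N}$ on $\mathcal D$ such that $\|\Psi\|_{C^3}\leq C$, the density $\rho=\Delta\Psi/4\pi$ is at least $1/C$, and the $v_a$ are $C$-Lipschitz with values in $[1/C,C]$. Uniformly over companions with given constants, $z\in\mathcal D$ and $\eta\in[1/N,1]$,
\[
\Im G_{aa}(z,\eta)-v_a(z)\prec\eta+(N\eta)^{-1/2},\qquad \Lambda(z,1/N)-N\Psi(z)\prec1 .
\]
\item[(A3)] For every $k$ there is $k'$ such that $\Pb(\sigma(X-x)\leq N^{-k'})\leq N^{-k}$ for all real $x\in\mathcal D$ and large $N$.
\end{enumerate}
Assumption (A2) is the usual local law in the bulk. We define the \emph{profile factor}
\[
\kappa_q(z)=\frac1N\sum_{i=1}^N\Big(\frac{v_{N+i}(z)}{\bar v(z)}\Big)^q,\qquad \bar v=\frac1N\sum_{i=1}^Nv_{N+i}.
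\]

\subsection{Limiting IPR distribution for general entries}

\begin{theorem}\label{thm:main}
Assume (A1)--(A3). Let $z_0=z_0(N)$ stay in a compact set $\mathcal K\subset\mathcal D$, and fix $K,a>0$.
\begin{itemize}
\item (Factorization) Uniformly over the eigenvalues with $|\lambda-z_0|\leq K/\sqrt N$, in probability,
\[
\IPR_q(r_\lambda)-\kappa_q(z_0)\,g_q(S_\lambda)\longrightarrow0 .
\]
\item (Away from the real axis) If $\sqrt N|\Im z_0|\to\infty$, then in the same sense $S_\lambda\to1$ and $\IPR_q(r_\lambda)/\kappa_q(z_0)\to q!$.
\item (Real axis) If $J\subset\mathcal K$ is a real interval of length at least $N^{-1/2+a}$, then
\[
\Eb\,\#\{\lambda\in J\}=(1+o(1))\int_J\sqrt{N\rho(x)/2}\;\dd x .
\]
The expected number of $\lambda\in J$ with $|\IPR_q(r_\lambda)/\kappa_q(\lambda)-(2q-1)!!|>a$ is $o(\sqrt N|J|)$.
\item (Depletion regime) Let $z_0=x$ be real. If $f$ is bounded and continuous, with bounded support in its first variable, then, writing $y=\Im\zeta$,
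\[
\Eb\sum_{\Im\lambda>0}f\Big(\sqrt{\pi\rho(x)N}\,(\lambda-x),\,S_\lambda,\,\frac{\IPR_q(r_\lambda)}{\kappa_q(x)}\Big)\longrightarrow\int_{y>0}p(y)\,\Eb f(\zeta,\mathsf S_y,\ell_{q,y})\,\dd^2\zeta .
\]
\end{itemize}
\end{theorem}

In words, given an eigenvalue at height $y/\sqrt{\pi\rho N}$, the IPR of its eigenvector is asymptotically distributed as $\kappa_q\ell_{q,y}$. Known local laws make the theorem unconditional for the following two families; see Appendix \ref{app:ll}.

\begin{cor}\label{cor:ex}
The conclusions of Theorem \ref{thm:main} hold in the following cases.
\begin{enumerate}
\item[(i)] \emph{Elliptic matrices.} The pairs $\sqrt N(X_{ij},X_{ji})$, $i<j$, are independent copies of a fixed pair with correlation $\tau\in(-1,1)$. The $\sqrt NX_{ii}$ are independent copies of a fixed variable, independent of the pairs. All these variables are real and centred, with variance $1$ and all moments finite. Here $\mathcal K$ is any compact set inside the ellipse with semi-axes $1\pm\tau$, and $\pi\rho=(1-\tau^2)^{-1}$, $\kappa_q=1$.
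\item[(ii)] \emph{Variance profiles.} The entries are independent and centred, and satisfy (A1). Here $\rho$ is the inhomogeneous circular law of \cite{AEK}, and $\mathcal K$ stays a fixed distance inside its supporting disc.
\end{enumerate}
\end{cor}

Case (i) gives exactly the law of \cite{BCD}, now for arbitrary entries. Case (ii) shows that the IPR itself is not universal. For instance, if $\Eb X_{ij}^2=b_j/N$, then $v_{N+j}(0)$ is proportional to $1/b_j$, so $\kappa_q(0)>1$ unless $b$ is constant.

\subsection{Extension to arbitrary real matrices}
Let $A$ be a deterministic real matrix, let $W$ have i.i.d.\ $\mathcal N(0,1/N)$ entries, and consider $X=A+\sqrt t\,W$. Put $Y_z=A-z$. We call $z$ \emph{$\delta$-regular} if
\[
\|A\|,\ |z|,\ t\leq N^\delta\qquad\text{and}\qquad t\av{(N^{-\delta}+Y_z^*Y_z)^{-1}}\geq1 .
\]
At such a point, the maximum in
\[
\Phi(z)=\max_{s>0}\big[\av{\log(s+Y_z^*Y_z)}-s/t\big]
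\]
is attained at a unique $s_z\geq N^{-\delta}$. The matrix $R_z=(s_z+Y_z^*Y_z)^{-1}$ satisfies $t\av{R_z}=1$. Set
\[
c(z)=\tfrac14\Delta\Phi(z),\qquad \kappa_q^A(z)=\frac1N\sum_i\big(t(R_z)_{ii}\big)^q .
\]
Let $\mathcal I(\lambda,S)$ be the density of the measure $\Eb\sum_{\Im\lambda>0}\delta_{(\lambda,S_\lambda)}$.

\begin{theorem}\label{thm:A}
There is $C=C(q)$ such that, for all small enough $\delta$ and large $N$, the following holds for every $A$ and $t$.
\begin{enumerate}
\item[(a)] At each $\delta$-regular $\lambda=x+\ii y$ with $y>0$,
\[
\int_1^\infty\Big|\mathcal I(\lambda,S)-\frac4\pi\,c\,\tilde c\,N^2y^2e^{-2\tilde cNy^2(S^2-1)}\Big|\dd S\leq N^{9/10}.
\]
Here $c=c(\lambda)$ and $\tilde c=\tilde c(\lambda)$ lie in $[N^{-C\delta},N^{C\delta}]$, and $|\tilde c-c|\leq N^{C\delta}y$.
\item[(b)] At each $\delta$-regular point, the eigenvalues with $|\IPR_q(r_\lambda)-\kappa^A_q(\lambda)g_q(S_\lambda)|>N^{-1/4}$ have mean density at most $N^{-10}$, per unit area off the real axis and per unit length on it.
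\end{enumerate}
\end{theorem}

Thus, conditionally on a regular eigenvalue at height $y/\sqrt{cN}$, the law of $S_\lambda$ tends to that of $\mathsf S_y$ in total variation, and $\IPR_q/\kappa_q^A$ tends to $\ell_{q,y}$ in distribution. If $A=OMO^\top$ with $O$ Haar orthogonal, then $\kappa_q^A\to1$ by concentration on the sphere. Some noise is needed in general, since a normal matrix has $S_\lambda=1$ at all non-real eigenvalues.

Our results concern one eigenvalue at a time, in the bulk. They do not cover the spectral edge, or sparse matrices without added noise.

\subsection{Plan of the paper}
\begin{itemize}
\item Section \ref{sec:schur} sets up the Schur decomposition of $A+\sqrt tW$.
\item Section \ref{sec:blocks} computes the density of the blocks and proves Theorem \ref{thm:A}.
\item Section \ref{sec:apriori} derives a priori bounds from the local law.
\item Section \ref{sec:comp} compares $X$ with a matrix that has a Gaussian component.
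\item Section \ref{sec:main} proves Theorem \ref{thm:main}.
\end{itemize}

\section{The Schur decomposition of a deformed matrix}\label{sec:schur}

In this section and the next, $X=A+\sqrt tW$ and $D=N^\delta$. Constants $C$ may depend on $q$, and $\delta$ is small compared with $1/C$. A quantity is \emph{negligible} if it is $O(N^{-k})$ for every $k$.

\subsection{The potential}
Put $\tilde R_z=(s_z+Y_zY_z^*)^{-1}$. At a regular point $D^{-1}\leq s_z\leq t$, and $D^{-C}\leq R_z,\tilde R_z\leq D$. By the implicit function theorem, $s_z$ and $\Phi$ are smooth within distance $D^{-C}$ of that point, with derivatives up to order three bounded by $D^C$. The estimates below apply in this neighbourhood too. Define
\[
c(z,z')=s_{z'}\av{R_z\tilde R_{z'}}+\frac{|\av{R_zY_{z'}R_{z'}}|^2}{\av{R_zR_{z'}}}\in[D^{-C},D^C].
\]
Differentiating $\Phi$ and using $Y_zR_zY_z^*=1-s_z\tilde R_z$ gives
\begin{equation}\label{eq:dPhi}
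\partial_{\bar z}\Phi=-\av{Y_zR_z},\qquad c(z)=c(z,z).
\end{equation}
We set $\tilde c(\lambda)=c(\lambda,\bar\lambda)$. Since $A$ is real, $R_{\bar\lambda}=\overline{R_\lambda}$. Also $\|R_{\bar\lambda}-R_\lambda\|\leq D^C|\Im\lambda|$, and likewise for $\tilde R$, which gives the stated bound on $\tilde c-c$. The resolvent of $A$ at $\eta=\sqrt{s_z}$ is
\begin{equation}\label{eq:GA}
G_A(z)=\begin{bmatrix}\ii\sqrt{s_z}\tilde R_z&Y_zR_z\\R_zY_z^*&\ii\sqrt{s_z}R_z\end{bmatrix}.
\end{equation}

\subsection{Counting invariant subspaces}
Let $d\in\{1,2\}$ and let $\mu$ be the uniform probability measure on $\{V\in\R^{N\times d}:V^\top V=I\}$. If the span of $V$ is invariant, then $XV=VB$ for a $d\times d$ matrix $B$ with eigenvalues $\lambda_j$. The other eigenvalues of $X$ are those of $X_V=V_\perp^\top XV_\perp$, where $V_\perp$ completes $V$ to an orthogonal matrix.

This change of variables has Jacobian $\prod_j|\det(X_V-\lambda_j)|$ \cite{EKS,Ed}. For fixed $V$, the matrices $XV$ and $X_V$ are independent Gaussians. Hence, for a nonnegative function $f$ of an invariant subspace and of $(B,X_V)$, independent of the choice of bases,
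\begin{equation}\label{eq:KR}
\Eb\sum f=\mathrm{vol}_d\Big(\frac N{2\pi t}\Big)^{\frac{dN}2}\iint e^{-\frac N{2t}\|AV-VB\|_{\rm HS}^2}\,\Eb\Big[f\prod_j|\det(X_V-\lambda_j)|\Big]\dd\mu(V)\,\dd B .
\end{equation}
The sum is over invariant subspaces of dimension $d$. The volumes of the Grassmannians are $\mathrm{vol}_1=|\mathbb S^{N-1}|/2$ and $\mathrm{vol}_2=(2\pi)^{N-2}/(N-2)!$.

For $d=2$, choose an orthonormal basis $u_1,u_2$ of $\C^2$, real if the $\lambda_j$ are real, with
\[
Bu_1=\lambda_1u_1,\qquad Bu_2=\lambda_2u_2+\beta u_1,\qquad\beta\geq0 .
\]
The eigenvector of $X$ for $\lambda_1$ is $Vu_1$. Write $B=\left[\begin{smallmatrix}x+a&b+w\\b-w&x-a\end{smallmatrix}\right]$, so that $\dd B=4\,\dd x\,\dd a\,\dd b\,\dd w$. If $\lambda_1=x+\ii y$ with $y>0$, then $y^2=w^2-a^2-b^2$, and computing $u_1$ gives $S=|w|/y$. Polar coordinates for $(a,b)$ show that, on functions invariant under orthogonal conjugation,
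\begin{equation}\label{eq:dB}
\dd B=16\pi y^2\,\dd x\,\dd y\,\dd S,\qquad \beta^2=4y^2(S^2-1).
\end{equation}
For real eigenvalues one gets $\dd B=C|\lambda_1-\lambda_2|\,\dd\lambda_1\dd\lambda_2\dd\beta$ instead.

\subsection{The mean of the Jacobian}
Put $J_V(z)=\Eb|\det(X_V-z)|^2$ and $m_V(z)=|\det((V\oplus V)^\top G_A(z)(V\oplus V))|\leq D^C$.

\begin{lemma}\label{lem:J}
For every $V$ and every regular $z$,
\[
J_V(z)=e^{N\Phi(z)}\frac{\sqrt{2\pi N}}{t\av{R_z^2}^{1/2}}\big(m_V(z)+O(N^{-1/3})\big).
\]
\end{lemma}

\begin{proof}
Let $Y_V=V_\perp^\top Y_zV_\perp$, and expand $\det(X_V-z)$ in minors of the noise. Distinct minors are orthogonal in $L^2$, and one of size $j$ has second moment $j!\,(t/N)^j$. The Cauchy--Binet formula then gives
\[
J_V(z)=\frac Nt\int_0^\infty e^{-Ns/t}\det(s+Y_V^*Y_V)\,\dd s .
\]
By Jacobi's identity for complementary minors, the integrand is $e^{N\phi(s)}m(s)$. Here $\phi(s)=\av{\log(s+Y_z^*Y_z)}-s/t$, and $m(s)\leq s^{-d}$ is defined like $m_V$ with $s$ in place of $s_z$. For $s<t/N$, the integrand is at most $e$ times its value at $t/N$.

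The function $\phi$ is concave and $\phi''(s_z)=-\av{R_z^2}\leq-D^{-C}$. So the region $|s-s_z|>N^{-0.49}$ contributes a negligible multiple of $e^{N\Phi}$. On the complement, $m(s)=m_V(z)+O(D^CN^{-0.49})$, and the cubic Taylor remainder of $N\phi$ is $O(D^CN^{-0.47})$. A Gaussian integral finishes the proof.
\end{proof}

\section{The density of the blocks}\label{sec:blocks}

Let $d=2$ and let $\lambda_1$ be regular. We assume that either $\lambda_2=\bar\lambda_1\notin\R$, or both eigenvalues are real and $|\lambda_1-\lambda_2|\leq N^{-1/2}$. A subscript $j$ means evaluation at $\lambda_j$. Define
\[
\mathcal W(B)=\mathrm{vol}_2\Big(\frac N{2\pi t}\Big)^N\int e^{-\frac N{2t}\|AV-VB\|_{\rm HS}^2}\sqrt{J_V(\lambda_1)J_V(\lambda_2)}\,\dd\mu(V).
\]
By \eqref{eq:KR}, this is the mean density of the block $B$ in the non-real case. In the real case it is an upper bound, by Cauchy--Schwarz. Put $\beta_0=N^{-0.49}$, $c=c(\lambda_1)$ and $\tilde c=c(\lambda_1,\lambda_2)$.

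\begin{prop}\label{prop:W}
For $\beta\leq\beta_0$,
\[
\mathcal W(B)=\frac{N^2}{4\pi^2}\Big(c\,\tilde c\,e^{-N\tilde c\beta^2/2}+O(N^{-1/5})\Big).
\]
Moreover $\int_{\beta_0}^\infty(1+\beta)\mathcal W(B)\,\dd\beta$ is negligible.
\end{prop}

\subsection{A Gaussian representation}
For $V\in\R^{N\times2}$ let $V_j=Vu_j\in\C^N$. Consider the positive quadratic form
\[
\|AV-VB\|^2_{\rm HS}+s_1|V_1|^2+s_2|V_2|^2=|Y_1V_1|^2+|Y_2V_2-\beta V_1|^2+s_1|V_1|^2+s_2|V_2|^2 .
\]
Either $s_1=s_2$ or the $u_j$ are real, so the same expression is also its Hermitian extension to complex $V$. In the unitary coordinates $(V_1,V_2)$ its matrix is
\[
T=\begin{bmatrix}R_1^{-1}+\beta^2&-\beta Y_2\\-\beta Y_2^*&R_2^{-1}\end{bmatrix}.
\]
Taking a Schur complement gives the exact identity
\begin{equation}\label{eq:Theta}
\det T=\frac{\Theta}{\det R_1\det R_2},\qquad\Theta=\det(1+\beta^2s_2R_1\tilde R_2)\geq(1+\beta^2D^{-C})^N .
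\end{equation}

Let $\gamma$ be the centred Gaussian density on $\R^{N\times2}$ with covariance $\mathcal C=(t/N)T^{-1}$. In polar coordinates $VZ^{1/2}$, Lebesgue measure is $C_N(\det Z)^{(N-3)/2}\dd Z\,\dd\mu(V)$. Here $\dd Z$ is the Euclidean measure on symmetric $2\times2$ matrices for the Hilbert--Schmidt norm. Set $\mu_B=C_N\gamma\,\mu$. Its total mass $|\mu_B|$ is the density at $I$ of $Z=V^\top V$ under $\gamma$. Since $|V_1|=|V_2|=1$ on the support of $\mu$, \eqref{eq:Theta} yields
\begin{equation}\label{eq:rep}
\mathcal W(B)=\frac{\mathrm{vol}_2}{C_N}\,\Theta^{-1/2}\int e^{-N(\Phi_1+\Phi_2)/2}\sqrt{J_V(\lambda_1)J_V(\lambda_2)}\,\dd\mu_B(V).
\end{equation}
The exponential factors in the integral cancel by Lemma \ref{lem:J}. For $\beta\leq\beta_0$ we will use, in operator norm,
\begin{equation}\label{eq:Tinv}
T^{-1}=\begin{bmatrix}R_1&\beta R_1Y_2R_2\\\beta R_2Y_2^*R_1&R_2\end{bmatrix}+O(\beta^2D^C).
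\end{equation}

\subsection{The total mass}
Put $\alpha_1=\av{R_1^2}$ and $\alpha_2=\av{R_1R_2}$.

\begin{lemma}\label{lem:mass}
For all $\beta$, we have $|\mu_B|\leq N^2(1+\beta)^6$. For $\beta\leq\beta_0$,
\[
|\mu_B|=\Big(\frac N{4\pi}\Big)^{3/2}\frac1{t^3\alpha_1^{1/2}\alpha_2}\Big[\exp\Big(-\frac{N\beta^2|\av{R_1Y_2R_2}|^2}{2\alpha_2}\Big)+O(N^{-1/3})\Big].
\]
\end{lemma}

\begin{proof}
For a real symmetric $Q$, the variable $\Tr QZ$ has the form $\sum_{k\leq2N}a_k\xi_k^2$, with independent standard Gaussians $\xi_k$. All $|a_k|$ are at most $D^C\|Q\|/N$, and at least $N$ of them exceed $t\|Q\|/(N\|T\|)$. Therefore
\[
|\Eb e^{\ii\Tr QZ}|\leq\big(1+t^2\|Q\|^2N^{-2}\|T\|^{-2}\big)^{-N/4}.
\]
Since $\|T\|\leq D^C(1+\beta)^2$, Fourier inversion gives the first bound.

Let $\beta\leq\beta_0$. The frequencies $\|Q\|>N^{0.51}$ are negligible. For the others, the cumulants beyond the second contribute $O(D^CN^{-0.47})$ to the logarithm of the characteristic function. So $|\mu_B|$ equals, up to $O(N^{1.1})$, the value at $I$ of the Gaussian density with the mean and covariance of $Z$.

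By \eqref{eq:Tinv} and $t\av{R_j}=1$, the matrix $\Eb Z-I$ is off-diagonal in the basis $u_1,u_2$, up to $O(\beta^2D^C)$. In particular it is traceless up to this error, and its squared Hilbert--Schmidt norm is $2t^2\beta^2|\av{R_1Y_2R_2}|^2+O(\beta^3D^C)$. Next,
\[
\operatorname{Var}\Tr QZ=\frac{2t^2}N\Big(\sum_{j,k}|u_j^*Qu_k|^2\av{R_jR_k}+O(\beta D^C\|Q\|^2)\Big).
\]
Write $Q=Q'+Q''$ with $Q'$ scalar and $Q''$ traceless. We claim that the sum equals
\[
\alpha_1\|Q'\|_{\rm HS}^2+\alpha_2\|Q''\|_{\rm HS}^2+O(\beta_0D^C\|Q\|^2).
\]
In the real case this holds because $\|R_1-R_2\|\leq D^CN^{-1/2}$. In the non-real case, the error is exactly $2(\alpha_1-\alpha_2)(u_1^*Q''u_1)^2$. Now $|\alpha_1-\alpha_2|\leq D^Cy$ and $(u_1^*Q''u_1)^2\leq\|Q''\|^2_{\rm HS}(1-S^{-2})$, while $y(1-S^{-2})\leq\beta/2$. This proves the claim.

The scalar direction has dimension one and the traceless directions have dimension two. Inserting the mean and the covariance in the Gaussian density gives the result.
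\end{proof}

The same argument for i.i.d.\ $\mathcal N(0,1/N)$ entries gives $C_N(N/2\pi)^Ne^{-N}=(N/4\pi)^{3/2}(1+O(N^{-1/3}))$. By Stirling's formula,
\begin{equation}\label{eq:const}
\frac{\mathrm{vol}_2}{C_N}=\frac{N^2}{4\pi^2}\,\frac{(4\pi/N)^{3/2}}{\sqrt{2\pi N}}\big(1+O(N^{-1/3})\big).
\end{equation}

\subsection{Concentration of the IPR}
Let $\beta\leq\beta_0$. Call $V$ \emph{typical} if
\[
|V_j^*MV_k-\delta_{jk}t\av{MR_j}|\leq N^{-1/4}
\]
for $j,k\in\{1,2\}$ and each of the four blocks $M$ of $G_A(\lambda_1)$, and if, in the non-real case,
\[
\big|N^{q-1}|V_1|_{2q}^{2q}-\kappa_q^A(\lambda_1)g_q(S)\big|\leq N^{-1/4}.
\]

\begin{lemma}\label{lem:typ}
The $\mu_B$-mass of the atypical $V$ is negligible.
\end{lemma}

\begin{proof}
Work first under $\gamma$. By \eqref{eq:Tinv}, we have $\Eb V_j^*MV_k=\delta_{jk}t\av{MR_j}+O(\beta_0D^C)$. In the non-real case $(R_1)_{ii}=(R_2)_{ii}$, so the $i$-th row of $V$ has covariance $N^{-1}(t(R_1)_{ii}I+O(\beta_0D^C))$. By \eqref{eq:leg},
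\[
\Eb N^{q-1}|V_1|_{2q}^{2q}=\kappa_q^A(\lambda_1)g_q(S)+O(\beta_0D^C).
\]
These observables are polynomials of degree at most $2q$. As $\|\mathcal C\|\leq D^C/N$, the Poincar\'e inequality bounds their variances by $D^C/N$. By Gaussian hypercontractivity, a deviation of $N^{-1/4}/2$ from the stated values has negligible probability.

Now let $V^\top V=I$ and $\|Z-I\|\leq N^{-q-3}$. Replacing $V$ by $VZ^{1/2}$ changes $\gamma$ and the polar Jacobian by bounded factors. It changes the observables by $O(N^{-1})$. So the $\mu_B$-mass in question is at most $CN^{3q+9}$ times the probability just estimated.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:W}]
For typical $V$, compute $m_V(\lambda_1)$ in the basis $u_1,u_2$. Up to a small error, the $4\times4$ determinant splits into two $2\times2$ determinants. By \eqref{eq:GA}, their absolute values are
\[
t^2\big(s_1\av{\tilde R_1R_j}\av{R_1R_j}+|\av{Y_1R_1R_j}|^2\big),\qquad j=1,2 .
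\]
The first is $t^2\alpha_1c$. The second is $t^2\alpha_2\tilde c$, exactly by complex conjugation in the non-real case, and up to $O(D^CN^{-1/2})$ in the real case. The same estimate follows for $m_V(\lambda_2)$. Thus
\begin{equation}\label{eq:mV}
m_V(\lambda_j)=t^4\alpha_1\alpha_2\,c\,\tilde c+O(D^CN^{-1/4}).
\end{equation}
Also $\log\Theta=N\beta^2s_2\av{R_1\tilde R_2}+O(N\beta^4D^C)$.

Insert these estimates, \eqref{eq:const} and Lemmas \ref{lem:J}, \ref{lem:mass} and \ref{lem:typ} into \eqref{eq:rep}. The powers of $t$, $\alpha_1$ and $\alpha_2$ cancel, and the two exponents add up to $-N\tilde c\beta^2/2$. For $\beta>\beta_0$, the same formula gives $\mathcal W(B)\leq N^4(1+\beta)^6(1+\beta^2D^{-C})^{-N/2}$, whose integral is negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By \eqref{eq:dB}, we have $\mathcal I=16\pi y^2\mathcal W$ and $y^2\dd S\leq\beta\,\dd\beta/4$. The integrated error in Proposition \ref{prop:W} is therefore $O(N^{9/5}\beta_0^2)$, which proves (a). For non-real eigenvalues, (b) follows by restricting \eqref{eq:rep} to atypical $V$.

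For a real eigenvalue $x$, use \eqref{eq:KR} with $d=1$ and let $\gamma$ have covariance $(t/N)R_x$. The analogue of $C_N$ equals $\mathrm{vol}_1$, and the analogue of \eqref{eq:rep} has integrand at most $e^{-N\Phi(x)/2}J_V(x)^{1/2}\leq N$. Under $\gamma$, the mean of $N^{q-1}|V|_{2q}^{2q}$ is $(2q-1)!!\,\kappa_q^A(x)$. The proof of Lemma \ref{lem:typ} now applies unchanged.
\end{proof}

\subsection{Close eigenvalues}

\begin{prop}\label{prop:gap}
Let $K\geq1$ and $0<h\leq1/4$. Suppose that all points of a disc of radius $K/\sqrt N$ are regular, and that $c\leq C_0$ there. The probability that this disc contains two eigenvalues at distance at most $h/\sqrt N$ is at most $C(C_0)K^2(h^2+N^{-1/10})$.
\end{prop}

\begin{proof}
There are three cases.

\emph{Conjugate pairs.} For $y\leq N^{-1/2}$, Theorem \ref{thm:A}(a) bounds the density of non-real eigenvalues by $C(N^{3/2}y+N^{9/10})$. Integrate over $y\leq h/\sqrt N$.

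\emph{Two real eigenvalues.} Here $\tilde c=c+O(D^CN^{-1/2})$, so Proposition \ref{prop:W} gives $\int\mathcal W\dd\beta\leq CN^{3/2}$. Integrating against $|\lambda_1-\lambda_2|\dd\lambda_1\dd\lambda_2$ yields $CKh^2$.

\emph{A non-real $\lambda$ close to an eigenvalue of $X_V$.} We may assume that $\Im\lambda>0$, that $\beta\leq\beta_0$ and that $V$ is typical. Consider the entire function
\[
\psi(u)=\det(X_V-\lambda-u)\exp\big(-N\partial_z\Phi(\lambda)u-\tfrac12N\partial_z^2\Phi(\lambda)u^2\big).
\]
By \eqref{eq:mV} we have $m_V(\lambda)\geq D^{-C}$. Lemma \ref{lem:J} and Taylor's formula then give, for $|u|\leq N^{-1/2}$,
\[
\Eb|\psi(u)|^2=(1+o(1))\,e^{Nc|u|^2}\,\Eb|\psi(0)|^2 .
\]
If $\psi$ has a zero within $h/\sqrt N$ of $0$, Cauchy's estimate bounds $|\psi(0)|^2$ by $Ch^2$ times the average of $|\psi|^2$ on $|u|=N^{-1/2}$. Hence
\[
\Eb\big[|\psi(0)|^2\mathbf 1_{\{\psi\text{ has such a zero}\}}\big]\leq Ch^2\,\Eb|\psi(0)|^2 .
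\]
But $|\psi(0)|^2$ is the Jacobian in \eqref{eq:KR}. So, up to a negligible term, these eigenvalues have density at most $Ch^2\int\mathcal I\,\dd S\leq Ch^2N$.
\end{proof}

\section{Consequences of the local law}\label{sec:apriori}

We now assume (A1) and (A2). In this section $X$ denotes any companion. Points $z$ lie in a fixed compact neighbourhood of $\mathcal K$ in $\mathcal D$. We make overwhelming bounds simultaneous in $z$ and $\eta$ by using nets, and we pass them to (conditional) expectations by using polynomial bounds on second moments. Put
\[
n(z,\eta)=\eta\sum_{i\leq N}\Im G_{ii}(z,\eta)=\sum_k\frac{\eta^2}{\eta^2+\sigma_k^2},
\]
where the $\sigma_k$ are the singular values of $X-z$.

\subsection{Replacing entries}
Call a matrix \emph{$\varepsilon$-flat} if $\Im G_{aa}(z,\eta)\leq N^\varepsilon$ for all $a$, all $z$ and all $\eta\geq1/N$. By (A2), this is overwhelming for each $\varepsilon>0$. For an $\varepsilon$-flat matrix,
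\begin{equation}\label{eq:flat}
|r_\lambda|_\infty^2\leq N^{\varepsilon-1},\qquad n(z,1/N)\leq N^\varepsilon,\qquad \max_{a,b}|G_{ab}(z,\eta)|\leq N^{2\varepsilon}\Big(1+\frac1{N\max(\eta,\sigma(X-z))}\Big).
\end{equation}
The first two bounds follow from the spectral theorem. For the third, which is valid for all $\eta\geq0$, write $G=(H-\ii\eta)^{-1}$ and $|G|=(H^2+\eta^2)^{-1/2}$. Then $|G_{ab}|^2\leq|G|_{aa}|G|_{bb}$, and $|G(z,\eta)|$ is at most $|G(z,1/N)|$ times the last factor in \eqref{eq:flat}. Finally
\[
|G(z,1/N)|_{aa}=\frac2\pi\int_0^\infty(H^2+N^{-2}+u^2)^{-1}_{aa}\,\dd u\leq CN^\varepsilon\log N .
\]

\begin{lemma}\label{lem:lind}
Let $F$ be a function of a matrix whose derivatives of orders $1$ to $5$ in any one pair are bounded by $N^C$. Let $M_k$ bound those of order $k$ at $\varepsilon$-flat matrices.
\begin{enumerate}
\item[(i)] If two companions differ in law in $m$ pairs, their values of $\Eb F$ differ by $O(mN^{-3/2}M_3+N^{-10})$.
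\item[(ii)] If all their third moments agree and their fourth moments differ by $O(tN^{-2})$, the difference is $O(tM_4+N^{-1/2}M_5+N^{-10})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $\varepsilon$ small. Replace the pairs one at a time; every intermediate matrix is a companion. By \eqref{eq:flat} and the resolvent identity, changing one pair by at most $N^{-1/2+\varepsilon'}$ turns an $\varepsilon'$-flat matrix into a $2\varepsilon'$-flat one. So the matrix with the current pair set to its mean is $\varepsilon/2$-flat with overwhelming probability, and the segments joining it to the two versions are $\varepsilon$-flat. This matrix is independent of the current pair. Apply Taylor's formula at it, take expectations, and sum over the pairs.
\end{proof}

\subsection{Small singular values}

\begin{lemma}\label{lem:weg}
For $N^{-9/8}\leq\eta\leq N^{-1}$, we have $\Pb(\sigma(X-z)\leq\eta)\leq2\,\Eb n(z,\eta)\leq N^{1+o(1)}\eta$.
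\end{lemma}

\begin{proof}
It suffices to show $\Eb\,\eta\Im G_{ii}\leq N^{o(1)}\eta$ for $i\leq N$. By \eqref{eq:flat}, the third derivatives of $\eta\Im G_{ii}$ at flat matrices are at most $C\eta N^{1/2+8\varepsilon}$. By Lemma \ref{lem:lind}(i), we may therefore make all $N$ pairs containing the index $i$ Gaussian.

Condition on all rows but the $i$-th. Let $\mathbf y$ be the $i$-th row of $X-z$, and let $\mathbf n$ be a unit vector annihilated by the other rows. By (A1), the real or the imaginary part of $\mathbf y\mathbf n$ is Gaussian with variance at least $1/(CN)$. The Schur complement formula gives $\eta\Im G_{ii}\leq\eta^2/|\mathbf y\mathbf n|^2$. On flat matrices we also have $\eta\Im G_{ii}\leq N^{\varepsilon-1}$, because $\eta\Im G_{ii}$ increases with $\eta$. Up to a negligible term, the expectation is thus at most
\[
C\sqrt N\int_\R\min(N^{\varepsilon-1},\eta^2/u^2)\,\dd u\leq CN^{\varepsilon/2}\eta .\qedhere
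\]
\end{proof}

\subsection{Counting eigenvalues}
Let $\DD_K$ be the disc of centre $z_0$ and radius $K/\sqrt N$, with $1\leq K\leq N^{1/32}$. Fix $k'\geq20$ and let
\[
\Omega=\{\sigma(X-z_0)\geq N^{-k'}\}.
\]
By Lemma \ref{lem:weg}, $\Pb(\Omega^c)\leq N^{-1/8+o(1)}$. For a smooth $\varphi$ supported in $\DD_{3K}$, with $|\varphi|\leq C$ and $|\Delta\varphi|\leq CN/K^2$, put
\[
\mathcal N_\varphi=\frac1{4\pi}\int\Delta\varphi(z)\,\Lambda(z,\eta)\,\dd^2z .
\]

\begin{lemma}\label{lem:girko}
On $\Omega$, the number of eigenvalues in $\DD_{3K}$ is $\prec K^2$. For $N^{-9/8}\leq\eta\leq N^{-1}$,
\[
\mathcal N_\varphi-N\int\varphi\rho\prec1,\qquad \Eb\,\mathbf 1_\Omega\Big|\sum_\lambda\varphi(\lambda)-\mathcal N_\varphi\Big|\leq N^{o(1)}K^2(N\eta)^{1/2}.
\]
\end{lemma}

\begin{proof}
Since $\eta\partial_\eta\Lambda=2n$, we have $\Lambda(z,1/N)-\Lambda(z,\eta)\prec1$. The estimate on $\mathcal N_\varphi$ follows from (A2).

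Let $U(z)=\Lambda(z,1/N)-\Lambda(z,0)\geq0$. On $\Omega$ we have $U(z_0)\leq C\,n(z_0,1/N)\log N\prec1$. Let $l$ be the affine Taylor polynomial of $N\Psi$ at $z_0$, and let $M=N^\varepsilon K^2$. With overwhelming probability on $\Omega$, the superharmonic function
\[
M+l(z)-2\log|\det(X-z)|
\]
is nonnegative on $\DD_{12K}$ and at most $CM$ at $z_0$.

Let $g$ be the Green function of $\DD_{12K}$, with singularity $-\log|z-\lambda|$. By the Riesz decomposition, our function is the sum of $2\sum_{\lambda\in\DD_{6K}}g(z,\lambda)$ and a nonnegative function harmonic on $\DD_{6K}$. Evaluating at $z_0$ shows that $\DD_{6K}$ contains at most $CM$ eigenvalues. By Harnack's inequality the harmonic part is at most $CM$ on $\DD_{3K}$, and each $g(\cdot,\lambda)$ has bounded mean square there. So on $\Omega$ the mean of $U^2$ over $\DD_{3K}$ is $\prec K^4$.

Girko's formula states that $\sum\varphi(\lambda)=(4\pi)^{-1}\int\Delta\varphi\,\Lambda(z,0)$. The difference $\Lambda(z,\eta)-\Lambda(z,0)$ is at most $2n(z,\eta)$ if $\sigma(X-z)\geq\eta$, and at most $U(z)$ in any case. Conclude by Lemma \ref{lem:weg} and Cauchy--Schwarz.
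\end{proof}

\section{Comparison with a matrix that has a Gaussian component}\label{sec:comp}

Fix a small $\delta=\delta(q)$ and let $t=N^{-\delta/3}$. By Appendix \ref{app:match}, $X$ has a companion
\[
\tilde X=A+\sqrt t\,W,
\]
with $A$ random and independent of $W$, that satisfies the moment conditions of Lemma \ref{lem:lind}(ii). The upper and lower triangular parts of $A-\Eb A$ each have independent centred entries. So $\|A\|\prec1$ by the moment method.

\subsection{Identification of the parameters}

\begin{lemma}\label{lem:ident}
With overwhelming probability, all $z$ in a fixed neighbourhood of $\mathcal K$ are $\delta$-regular for $A$, and
\[
c(z)=\pi\rho(z)+O(N^{-1/100}),\qquad\kappa_q^A(z)=\kappa_q(z)+O(N^{-1/100}).
\]
\end{lemma}

\begin{proof}
Let $\eta=N^{-1/10}$. In this proof $G$ and $\Lambda$ refer to $\tilde X$, $\Eb_W$ is expectation given $A$, and $D=N^\delta$. Let $G^{jk}$ denote the blocks of $G$. The two diagonal blocks have the same normalized trace $\ii m$. Put $H_A=\left[\begin{smallmatrix}0&Y_z\\Y_z^*&0\end{smallmatrix}\right]$. Gaussian integration by parts gives
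\[
1=(H_A-\ii\eta)\Eb_WG-t\,\Eb_W\Big(\begin{bmatrix}\ii m&(G^{21})^\top/N\\(G^{12})^\top/N&\ii m\end{bmatrix}G\Big).
\]
The Poincar\'e inequality gives $\operatorname{Var}_Wm\leq CN^{-2}\eta^{-4}$. Hence, in operator norm,
\begin{equation}\label{eq:sub}
\Eb_WG=(H_A-\ii\omega)^{-1}+O(N^{-1}\eta^{-4}),\qquad\omega=\eta+t\,\Eb_Wm .
\end{equation}

By (A2), $\Eb_W\Im G_{aa}-v_a\prec\eta$. Thus $\omega-t\bar v\prec\eta$, and $\omega\asymp t$. The trace of \eqref{eq:sub} gives $t\av{(\omega^2+Y_z^*Y_z)^{-1}}=1+O(\eta/t)$. The derivative of the left side with respect to $\omega^2$ is at most $-D^{-C}$, for values of $\omega^2$ in $(0,1]$. Therefore $s_z=\omega^2+O(\eta D^C)\asymp t^2$, so $z$ is regular and
\[
G_A(z)=\Eb_WG+O(\eta D^C).
\]
The diagonal entries give $t(R_z)_{ii}=v_{N+i}/\bar v+O(\eta D^C)$, which identifies $\kappa_q^A$.

Next, $\partial_{\bar z}\Lambda/N=-\av{G^{12}}$. By \eqref{eq:dPhi}, the gradient of $\Phi-\Eb_W\Lambda(\cdot,\eta)/N$ is $O(\eta D^C)$. By (A2), $\Lambda(z,\eta)/N-\Psi(z)\prec\eta$. So on small fixed discs, $\Phi-\Psi$ is constant up to $O(\eta D^C)$. Its third derivatives are $O(D^C)$. Second differences with step $\eta^{1/3}$ then give $\Delta(\Phi-\Psi)=O(\eta^{1/3}D^C)$.
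\end{proof}

\subsection{Following an isolated eigenvalue}
Call $f$ \emph{admissible} if
\[
f(\lambda,r)=f_{\operatorname{sgn}\Im\lambda}\big(\sqrt N(\lambda-z_0),\,|r^\top r|^2,\,\IPR_q(r)\big),
\]
where $f_-,f_0,f_+$ are bounded in $C^5$ by a constant and $f$ vanishes for $\lambda\notin\DD_K$. Write $\Sigma_f=\sum_\lambda f(\lambda,r_\lambda)$.

\begin{prop}\label{prop:comp}
There is $\varepsilon=\varepsilon(q)>0$ such that, for $1\leq K\leq N^{\varepsilon/100}$ and admissible $f$,
\[
\big|\Eb\,\mathbf 1_\Omega\Sigma_f(X)-\Eb\,\Sigma_f(\tilde X)\big|\leq CN^{-\varepsilon/2}.
\]
\end{prop}

We first build a smooth substitute for $\Sigma_f$. Put
\[
\nu=N^{-1/2-\varepsilon},\qquad\eta=N^{-1-130\varepsilon},\qquad b=\lceil\log^2N\rceil .
\]
Let $\Gamma_w$ be the circle of centre $w$ and radius $\nu$. Define $Q_w=\sum_z(4n(z,\eta))^b$, where the sum is over $N^2$ equally spaced points of $\Gamma_w$. Fix a smooth $\theta$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For large $N$:
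\begin{itemize}
\item if $Q_w\leq2$, then $\sigma(X-z)>\eta$ on the grid, so $\sigma(X-z)>\eta/2$ on $\Gamma_w$;
\item if $n(z,\eta)\leq1/8$ on $\Gamma_w$, then $\theta(Q_w)=1$.
\end{itemize}
Let $\mathbf 1_w$ indicate that $\Gamma_w$ encloses exactly one eigenvalue, and call that eigenvalue $\lambda_w$. Set
\[
F_f=\frac1{\pi\nu^2}\int\theta(Q_w)\mathbf 1_w\,f(\lambda_w,r_{\lambda_w})\,\dd^2w=\sum_\lambda\omega_\lambda f(\lambda,r_\lambda).
\]
The weights $\omega_\lambda$ lie in $[0,1]$ and do not depend on $f$. Also $|F_f|\leq CK^2N^{2\varepsilon}$.

\begin{lemma}\label{lem:der}
The function $F_f$ is $C^5$. Its derivatives of orders $1$ to $5$ in any one pair are bounded by $N^C$ everywhere, and by $N^{C\varepsilon}$ at $\varepsilon$-flat matrices. The same holds for $\mathcal N_\varphi$. The constant $C$ depends only on $q$.
\end{lemma}

\begin{proof}
Consider a flat matrix. By \eqref{eq:flat}, the entries of $G(z,\eta)$ are at most $N^{133\varepsilon}$. A derivative of $\Lambda(z,\eta)$ is a polynomial in these entries, which settles the case of $\mathcal N_\varphi$. A derivative of $n=-\ii\eta\Tr G/2$ also contains one factor $\eta(G^2)_{aa'}$, which is bounded by $(\Im G_{aa}\Im G_{a'a'})^{1/2}$. On $\{Q_w\leq2\}$, H\"older's inequality gives $\sum_z(4n)^{b-j}\leq C$ for $j\leq5$. So the derivatives of $\theta(Q_w)$ are at most $N^{C\varepsilon}$.

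Near $\{Q_w\leq2\}$ no eigenvalue meets $\Gamma_w$, so $\mathbf 1_w$ is locally constant. So is $\operatorname{sgn}\Im\lambda_w$, since a simple real eigenvalue stays real under small real perturbations.

Assume $Q_w\leq2$ and $\mathbf 1_w=1$, and write $\lambda=\lambda_w$ and $r=r_\lambda$. By \eqref{eq:flat}, the entries of $(X-z)^{-1}$ on $\Gamma_w$ are at most $N^{133\varepsilon}$. Let $E$ be a \emph{complex} matrix supported on the pair, with entries at most $N^{-140\varepsilon}$. By the resolvent identity, $X+E-z$ is invertible on $\Gamma_w$, and the entries of its inverse are at most $2N^{133\varepsilon}$. The enclosed eigenvalue $\lambda(E)$ is therefore holomorphic in $E$, with $|\lambda(E)-w|<\nu$.

Apply the corresponding spectral projection to $r$. This gives the holomorphic vector
\[
r(E)=-\frac1{2\pi\ii}\oint_{\Gamma_w}(X+E-z)^{-1}r\,\dd z=r+\frac1{2\pi\ii}\oint_{\Gamma_w}\frac{(X+E-z)^{-1}Er}{\lambda-z}\,\dd z .
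\]
On $\Gamma_w$ we have $|\lambda-z|\geq\eta/2$, so $\oint|\dd z|/|\lambda-z|\leq C\log N$. Since $|r|_\infty\leq N^{-1/2+\varepsilon}$, we obtain $|r(E)-r|_\infty\leq N^{-1/2}/2$. In particular $|r(E)|_2\geq1/2$, so $r(E)$ is an eigenvector for $\lambda(E)$.

Cauchy's estimates bound the derivatives of $\sqrt N\lambda(E)$, and of each coordinate of $\sqrt Nr(E)$, by $N^{C\varepsilon}$. The three arguments of $f$ inherit this bound, and integration over $w$ costs a factor $CK^2N^{2\varepsilon}$.

Without flatness, the same proof applies with the bound $2/\eta$ on all resolvents and with entries of $E$ at most $N^{-3}$. It gives $N^C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
Choose $\varepsilon\leq10^{-4}$ so small that $tN^{C\varepsilon}\leq N^{-2\varepsilon}$, with $C$ as in Lemma \ref{lem:der}. Let $0\leq\varphi\leq1$ be a cutoff on scale $K/\sqrt N$, equal to $1$ on $\DD_K$ and supported in $\DD_{2K}$. By Lemma \ref{lem:lind}(ii), the expectations of $F_f$, $F_\varphi$ and $\mathcal N_\varphi$ differ between $X$ and $\tilde X$ by $O(N^{-\varepsilon})$. Moreover
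\begin{equation}\label{eq:defect}
|\Sigma_f-F_f|\leq C\sum_\lambda\varphi(\lambda)(1-\omega_\lambda)=C(\Sigma_\varphi-F_\varphi).
\end{equation}
We show that the right side is small, first for $\tilde X$ and then for $X$.

\emph{Step 1: the resolvent of $\tilde X$.} If $\sigma(\tilde X-z)\leq u$, some row is within $\sqrt Nu$ of the span of the others. The Gaussian component therefore gives
\[
\Pb(\sigma(\tilde X-z)\leq u)\leq CN^2u/\sqrt t .
\]
In particular $\Omega$ fails for $\tilde X$ with probability at most $N^{-10}$. Use this bound for $u\leq N^{-3}$, the bound $N^{-1/8+o(1)}$ for $N^{-3}\leq u\leq N^{-9/8}$, and Lemma \ref{lem:weg} for larger $u$. Summing over dyadic $u$ gives
\[
\Eb\,\Xi(z)\leq N^{o(1)},\qquad\text{where }\ \Xi(z)=\big(\|(\tilde X-z)^{-1}\|/N\big)^{1/20}.
\]

\emph{Step 2: the weights for $\tilde X$.} By Step 1, Lemma \ref{lem:ident} and Proposition \ref{prop:gap}, the following hold outside an event of probability $N^{-\varepsilon+o(1)}$. The matrix is $\varepsilon$-flat, the mean of $\Xi$ over $\DD_{3K}$ is at most $N^\varepsilon$, and the eigenvalues in $\DD_{3K}$ are more than $3\nu$ apart.

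Take an eigenvalue $\lambda\in\DD_{2K}$ and a point $w$ with $|w-\lambda|\leq(1-N^{-\varepsilon})\nu$. Then $\mathbf 1_w=1$, and each $z\in\Gamma_w$ is at distance at least $N^{-\varepsilon}\nu$ from the spectrum. The function $\Xi$ is subharmonic off the spectrum, so $\Xi(z)\leq9K^2N^{5\varepsilon}\leq N^{6\varepsilon}$. Thus $\sigma(\tilde X-z)\geq N^{-1-120\varepsilon}$, and
\[
n(z,\eta)\leq(N\eta)^2(1+N^{240\varepsilon})\,n(z,1/N)\leq1/8 .
\]
Hence $\theta(Q_w)=1$ for all such $w$, and $\omega_\lambda\geq1-2N^{-\varepsilon}$. By Lemma \ref{lem:girko}, the number of eigenvalues in $\DD_{3K}$ is $\prec K^2$ on $\Omega$. It follows that
\[
\Eb(\Sigma_\varphi-F_\varphi)(\tilde X)\leq K^2N^{-\varepsilon+o(1)} .
\]

\emph{Step 3: the weights for $X$.} For either matrix, Lemma \ref{lem:girko} and $\Pb(\Omega^c)\leq N^{-1/8+o(1)}$ give
\[
\Eb\,\mathbf 1_\Omega(\Sigma_\varphi-F_\varphi)=\Eb\,\mathcal N_\varphi-\Eb F_\varphi+O(N^{-\varepsilon}).
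\]
The right side is the same for $X$ and $\tilde X$ up to $O(N^{-\varepsilon})$. So the bound of Step 2 also holds for $X$ on $\Omega$. Together with \eqref{eq:defect} and $\Eb\mathbf 1_{\Omega^c}|F_f|=O(N^{-\varepsilon})$, this proves the proposition.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

By Lemma \ref{lem:ident}, Theorem \ref{thm:A} applies to $\tilde X$ given $A$, outside an event of negligible probability. When $z_0$ is real, (A3) lets us choose $k'$ with $\Pb(\Omega^c)\leq N^{-10}$. In that case we drop $\mathbf 1_\Omega$.

\subsection{Proof of the main theorem: in the bulk}
Recall that $g_q(S)$ is a polynomial in $|r^\top r|^2$. Apply Proposition \ref{prop:comp} to a cutoff in $\lambda$ times a smooth bounded function of $\IPR_q-\kappa_q(z_0)g_q(S)$ that vanishes near $0$. By Theorem \ref{thm:A}(b), for every fixed $a>0$,
\begin{equation}\label{eq:fact}
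\Eb\,\mathbf 1_\Omega\,\#\big\{\lambda\in\DD_K:|\IPR_q(r_\lambda)-\kappa_q(z_0)g_q(S_\lambda)|>a\big\}\longrightarrow0 .
\end{equation}
Since $\Pb(\Omega)\to1$, this proves the factorization.

Suppose $\sqrt N|\Im z_0|\to\infty$. By symmetry we may take $\Im z_0>0$. Then $\tilde cNy^2\to\infty$ on $\DD_{2K}$, because $\tilde c=c+o(1)$ if $y\leq N^{-1/4}$, and $\tilde c\geq N^{-C\delta}$ always. By Theorem \ref{thm:A}(a), the expected number of eigenvalues of $\tilde X$ in $\DD_{2K}$ with $S_\lambda>1+a$ tends to zero. Proposition \ref{prop:comp} transfers this to $X$, and $g_q(1)=q!$.

\subsection{Proof of the main theorem: depletion regime}
Let $z_0=x$ be real and put $\zeta=\sqrt{\pi\rho(x)N}(\lambda-x)$. For bounded $\zeta$, both $c$ and $\tilde c$ equal $\pi\rho(x)+O(N^{-1/100})$. By Theorem \ref{thm:A}(a), the mean measure of the points $(\zeta,S_\lambda)$ of $\tilde X$ converges, locally in $\zeta$ and in total variation, to
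\[
\frac4\pi y^2e^{-2y^2(S^2-1)}\,\dd S\,\dd^2\zeta=p(y)\,\Pb(\mathsf S_y\in\dd S)\,\dd^2\zeta,\qquad y=\Im\zeta>0 .
\]
By Theorem \ref{thm:A}(b), we may replace $\IPR_q/\kappa_q$ by $g_q(S)$. Proposition \ref{prop:comp} gives the same limit for $X$, for smooth functions of $(\zeta,|r^\top r|^2,\IPR_q/\kappa_q)$ with bounded derivatives. These include functions of $\zeta$ alone, so the mean measures converge weakly. The limit gives no mass to $S=\infty$, and the statement follows.

\subsection{Proof of the main theorem: real line}
We count real eigenvalues by subtracting the non-real ones from the total. Let $K=N^{\min(\varepsilon/100,\,a/2)}$, let $z_0=x$ be real, and put $\zeta=\sqrt N(z-x)$. Set
\[
\varphi(z)=\chi(\Re\zeta/K)\,\chi_0(\Im\zeta/K),
\]
where $\chi,\chi_0$ are fixed smooth functions supported in $[-\frac12,\frac12]$, and $\chi_0$ is even and equal to $1$ near $0$. Write $c_0=\pi\rho(x)$.

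Lemma \ref{lem:girko} with $\eta=N^{-9/8}$ gives the first line below. Theorem \ref{thm:A}(a), Lemma \ref{lem:ident} and Proposition \ref{prop:comp} give the second:
\begin{align*}
\Eb\sum_\lambda\varphi(\lambda)&=\int\varphi\,\frac{c_0}\pi\,\dd^2\zeta+O(N^{o(1)}),\\
\Eb\sum_{\lambda\notin\R}\varphi(\lambda)&=\int\varphi\,c_0\,p(\sqrt{c_0}\,|\Im\zeta|)\,\dd^2\zeta+o(1).
\end{align*}
The derivative of $e^{2y^2}\erfc(\sqrt2y)$ is $\sqrt{8\pi}\,(p(y)-1/\pi)$, which is $O(y^{-2})$ at infinity. Hence $2\int_0^\infty(1/\pi-p(y))\dd y=(2\pi)^{-1/2}$. Subtracting the two lines gives
\[
\Eb\sum_{\lambda\in\R}\varphi(\lambda)=K\sqrt{\rho(x)/2}\int\chi+O(N^{o(1)}).
\]
The error is $o(K)$, uniformly in $x$. Approximating $\mathbf 1_J$ from above and below by a partition of unity on scale $K/\sqrt N$ proves the formula for $\Eb\#\{\lambda\in J\}$.

Finally, cover $J$ by $O(\sqrt N|J|)$ discs of radius $N^{-1/2}$. Summing \eqref{eq:fact} over them, with $S_\lambda=\infty$, gives the claim on the IPR. \qed

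\appendix

\section{Matching moments}\label{app:match}

This is a two-dimensional version of a standard construction. Let $\xi\in\R^2$ be a centred and rescaled pair, with covariance $\Sigma\geq C^{-1}I$ and third moment tensor $T_3$. Put $M=(\Sigma-t)^{1/2}\Sigma^{-1/2}=I+O(t)$. The tensor
\[
T_3'=t^{-1}\big(T_3-(1-t)M^{\otimes3}T_3\big)
\]
is bounded. Fix four pairwise non-parallel unit vectors $e_k$. Their cubes span the symmetric $3$-tensors on $\R^2$, so $T_3'=\sum a_ke_k^{\otimes3}$ with bounded $a_k$.

Take independent bounded centred variables $\zeta_k$ with variance $1/(8C)$ and third moment $a_k$. Add an independent centred Gaussian vector to $\sum\zeta_ke_k$ to obtain a vector $\zeta$ with covariance $\Sigma-t$. Its third moment tensor is $T_3'$.

Let $\xi'$ equal $M\xi$ with probability $1-t$ and $\zeta$ with probability $t$. All its moments are bounded uniformly in $t$. If $g$ is an independent standard Gaussian vector, then $\xi'+\sqrt t\,g$ has the same first three moments as $\xi$, and the same fourth moments up to $O(t)$. Diagonal entries are treated in the same way in dimension one. Dividing by $\sqrt N$ and restoring the means defines $A$.

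\section{Verification of the assumptions in Corollary \ref{cor:ex}}\label{app:ll}

Assumption (A1) is immediate. Let $\mathcal D$ be a neighbourhood of $\mathcal K$ that stays a fixed distance inside the ellipse or the disc.

For (A2) we quote \cite[Theorem 5.1, Remark 2.3, Lemma 3.5 and Section 4]{AK} in case (i), and \cite[Proposition 2.4 and Sections 3--5]{AEK} in case (ii). These results require only independence, the prescribed first two moments and bounded higher moments. They therefore apply to all companions.

They provide deterministic functions $v_a(z,\eta)$, the solution of the Dyson equation, with average $m(z,\eta)$ over $a$. For each $\gamma>0$, uniformly in $z\in\mathcal D$ and $N^{-1+\gamma}\leq\eta\leq N^{100}$,
\[
G_{aa}-\ii v_a(z,\eta)\prec(N\eta)^{-1/2},\qquad\frac1{2N}\Tr G-\ii m(z,\eta)\prec(N\eta)^{-1}.
\]
For $\eta\leq1$, the $v_a$ are bounded above and below and are uniformly Lipschitz in $(z,\eta)$. In case (i) they do not depend on $a$, so $\kappa_q=1$. The function
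\[
\Psi(z)=-2\int_0^\infty\Big(m(z,\eta)-\frac1{1+\eta}\Big)\dd\eta
\]
is bounded, its integrand is $O(\eta^{-2})$ at infinity, and $\Delta\Psi=4\pi\rho$. The density $\rho$ is bounded below and has bounded derivatives. Interior elliptic estimates then bound $\Psi$ in $C^3$.

Take $v_a(z)=v_a(z,0+)$. The first estimate in (A2) follows, the range $\eta<N^{-1+\gamma}$ being covered by the monotonicity of $\eta\Im G_{aa}$. For the second, integrate $\partial_\eta\Lambda=\Im\Tr G$ from $1/N$ to $T=N^{100}$, and use $\Lambda(z,T)-2N\log T\prec N/T^2$.

In case (i), (A3) is \cite[Theorem 1.9]{NO}, restated in this form in \cite[Theorem 3.4]{AK}. In case (ii) we use \cite[Theorem 1.1]{LTV}: if a real matrix $M$ has independent entries, $\Eb\|M\|^2_{\rm HS}\leq CN^2$ and $\sup_{i,j,u}\Pb(|M_{ij}-u|<1)\leq1-1/C$, then
\[
\Pb(\sigma(M)\leq s/\sqrt N)\leq C's+2e^{-N/C'}\qquad\text{for all }s>0 .
\]
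By the Paley--Zygmund inequality, this applies to a large constant multiple of $\sqrt N(X-x)$, which gives (A3).

\end{document}
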